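# Generating NOON states in circuit QED in a single step using an N-photon Raman resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deterministic circuit-QED protocols for NOON states of arbitrary photon number $N$ have so far required at least three steps. Here we show that one step suffices. A qutrit is coupled longitudinally, with strength $\lambda$, to two resonators, and the system starts in its ground state. A single pulse of constant tones drives a Raman transition from the vacuum to the NOON state through a displaced Fock state. With a fourth level, the same transfer is generated by a time-independent Hamiltonian with only linear couplings. In both cases we prove, without truncating the Fock space, that a pulse of duration $T$ leaves an infidelity of at most $CN\ln^2N/(\lambda T)^2$, where $C$ is an absolute constant. At fixed fidelity, the duration is within a factor $O(\ln N)$ of the speed limit for all linearly coupled protocols, and the required drive amplitudes decrease with $N$.

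## I. Introduction

Entangled states of light allow measurements beyond the reach of classical fields. The standard example is the NOON state $(|N0\rangle+|0N\rangle)/\sqrt2$, which is used in quantum lithography [1] and metrology [2]. Superconducting circuits can prepare it deterministically [3,4]. Since every operation must be timed and calibrated, much effort has gone into reducing their number.

Most protocols climb the Fock ladder. Su, Yang and Zheng use one qutrit and $2N$ operations [5], and Xiong *et al.* use four levels and $N+1$ operations [6]. Qi and Jing use the multi-photon resonances opened by counter-rotating interactions [7]. Starting from a qutrit superposition, they reach $N=2$ and $N=3$ in one step, and general $N$ in about $N$ steps. Higher resonances are available with longitudinal coupling [8], but at weak coupling their strength falls at least exponentially with the order. More recently, amplitude amplification has reduced the count to $O(N^{1/4})$ gates [9]. The lowest count we know of for general $N$ is three. It is reached by Kang *et al.* with a four-level qudit and Kerr resonators [10], and by Li *et al.* with a five-level qudit [11].

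In this work we reduce the count to one for every $N\ge4$, with a single qutrit and no initial superposition. The intermediate state of our Raman transition is a displaced Fock state. Its phase-space orbit passes through the vacuum and touches the orbit of $|N\rangle$, so its overlaps with both are only polynomially small in $N$.

The closest earlier scheme is Ref. [11]. It excites the qudit, displaces the resonators conditionally, and then drives a sideband from a coherent state to $|N\rangle$. It shares with ours the use of level-dependent forces and large Franck–Condon factors. Raman transfer through a displaced manifold is familiar from molecular physics [12], and Raman generation of photons through dressed states appears in Ref. [13]. What is new here is a closed resonance leading directly from the vacuum to the NOON state, together with an error bound that is uniform in $N$.

Section II introduces the model and its effective Hamiltonian. Section III gives the fidelity bounds. Section IV describes the preparation and compares its duration with the speed limit, and Sec. V concludes. The proofs are in Appendices A–C. Throughout, $\hbar=1$, and $C,c$ denote positive absolute constants that may change from line to line.

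## II. Description of the model

### A. Model Hamiltonian

Two resonators $a,b$ are coupled to a qutrit with levels $g,e,f$. Write $\Pi_j=|j\rangle\langle j|$ and $\hat n=a^\dagger a+b^\dagger b$. Without drives, the Hamiltonian is

$$
\begin{aligned}
H_{\rm lab}={}&\omega_aa^\dagger a+\omega_bb^\dagger b+\omega_{eg}\Pi_e+\omega_{fg}\Pi_f+\chi\hat n(\Pi_e+\Pi_f)\\
&-2\lambda\cos[(\omega_a-\delta)t](a+a^\dagger)\Pi_e-2\lambda\cos[(\omega_b-\delta)t](b+b^\dagger)\Pi_f .
\end{aligned}\tag{1}
$$

Here $\chi$ is a dispersive shift, and the second line is a modulated longitudinal coupling [14]. Each transition $g\leftrightarrow j$, with $j=e,f$, is driven by a pump tone at $\omega_{jg}$ and a Stokes tone at $\omega_{jg}-\nu$. Their amplitudes $\Omega_1,\Omega_2$ are real and constant.

In the frame rotating at $\omega_a-\delta$, $\omega_b-\delta$, $\omega_{eg}$ and $\omega_{fg}$, the rotating-wave approximation gives

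$$
\begin{aligned}
H(t)&=H_0+V(\nu t),\\
H_0&=\delta\hat n+\chi\hat n(\Pi_e+\Pi_f)-\lambda(a+a^\dagger)\Pi_e-\lambda(b+b^\dagger)\Pi_f,\\
V(\vartheta)&=(\Omega_1+\Omega_2e^{i\vartheta})(|e\rangle+|f\rangle)\langle g|+{\rm H.c.}
\end{aligned}\tag{2}
$$

This assumes that the rates in Eq. (2), including $\nu$, are small compared with the resonator frequencies, the qutrit transition frequencies, and the differences between the latter. Equation (2) is our model, and we make no further approximation to it without bounding the error.

For a target photon number $N\ge4$ we set

$$
m=\lfloor N/4\rfloor,\qquad \Delta\equiv\delta+\chi=\frac{\lambda}{\sqrt m},\qquad \nu=N\delta,\qquad \frac{N\chi}{\Delta}\in\Big\{\frac12,\frac32,\dots\Big\},\qquad \chi\le\frac\Delta3 .\tag{3}
$$

The choice $\chi=\Delta/2N$ is always allowed. Note that $\delta\le\Delta\le3\delta/2$.

### B. N-photon Raman resonance

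Let $|\tilde k\rangle=D(\sqrt m)|k\rangle$ be a displaced Fock state, and define the real Franck–Condon factors $d_{jk}=\langle j|\tilde k\rangle$. Completing the square diagonalizes $H_0$. The state $|j,r,g\rangle$ has energy $\delta(j+r)$, while $|\tilde k,r,e\rangle$ and $|r,\tilde k,f\rangle$ have energy $\Delta(k+r-m)$. The three states of interest are

$$
|u_0\rangle=|0,0,g\rangle,\qquad
|u_1\rangle=\frac{|\tilde m,0,e\rangle+|0,\tilde m,f\rangle}{\sqrt2},\qquad
|u_2\rangle=\frac{|N,0\rangle+|0,N\rangle}{\sqrt2}\,|g\rangle .\tag{4}
$$

The pump connects $u_0$ resonantly to $u_1$, and the Stokes tone connects $u_1$ resonantly to $u_2$. The half-integer condition in Eq. (3) detunes the pump from every transition out of $u_2$, so the chain ends at the NOON state. We choose

$$
\Omega_1=\frac{J}{\sqrt2\,d_{0m}},\qquad \Omega_2=\frac{J}{d_{Nm}},\qquad J=\frac{\pi}{\sqrt2\,T}.\tag{5}
$$

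The resonant terms then form the effective Hamiltonian

$$
H_{\rm eff}=J\big(|u_0\rangle\langle u_1|+|u_1\rangle\langle u_2|+{\rm H.c.}\big),\qquad e^{-iH_{\rm eff}T}|u_0\rangle=-|u_2\rangle .\tag{6}
$$

The orbit of $|\tilde m\rangle$ is a circle of radius $\sqrt m$ centered at $\sqrt m$. It contains the origin and reaches out to $2\sqrt m\approx\sqrt N$. The following lemma, proved in Appendix A, quantifies the resulting overlaps and bounds all competing ones.

**Lemma 1.** For $N\ge4$ and $m=\lfloor N/4\rfloor$:

(i) $|d_{jk}|\le Cm^{-1/4}$ for all $j,k$.

(ii) $|d_{jk}|\le Cm^{-1/3}$ for all $j\ge2m$ and all $k$.

(iii) $|d_{0m}|\ge cm^{-1/4}$ and $d_{Nm}\ge cm^{-1/3}$. Moreover, $N^{1/3}d_{Nm}\to\sqrt2\,{\rm Ai}(0)\approx0.502$ as $N\to\infty$.

In particular,

$$
|\Omega_1|\le CJm^{1/4},\qquad |\Omega_2|\le CJm^{1/3}.\tag{7}
$$

### C. Time-independent resonance

The beat note between the two tones disappears if the Stokes transition ends in a fourth level $h$. The dispersive shift is then unnecessary. With $\Delta=\delta=\lambda/\sqrt m$, consider

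$$
\begin{aligned}
H'={}&\delta\hat n-N\delta\,\Pi_h-\lambda(a+a^\dagger)\Pi_e-\lambda(b+b^\dagger)\Pi_f\\
&+\big[(|e\rangle+|f\rangle)(\Omega_1\langle g|+\Omega_2\langle h|)+{\rm H.c.}\big].
\end{aligned}\tag{8}
$$

This Hamiltonian is constant in time, and its couplings are linear in the field operators. Equations (4)–(7) carry over with $|g\rangle$ replaced by $|h\rangle$ in $u_2$.

## III. Fidelity analysis

Let $\psi(t)$ be the exact state evolved from $u_0$. Define the error $\epsilon=\min_\varphi\|\psi(T)-e^{i\varphi}u_2\|$. The fidelity $F=|\langle u_2|\psi(T)\rangle|$ then equals $1-\epsilon^2/2$.

**Theorem 1.** For every $N\ge4$, $\lambda>0$ and $T>0$, the evolution under the qutrit Hamiltonian (2), with parameters (3) and (5), satisfies

$$
\epsilon\le C\,\frac{\sqrt N\,\ln N}{\lambda T}.\tag{9}
$$

The same bound holds for the time-independent Hamiltonian (8), with amplitudes (5).

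The proof is in Appendix B. It cannot rely on the usual resolved-sideband condition $\Omega_{1,2}\ll\delta$. Indeed, if the right side of Eq. (9) is held fixed, then $\Omega_2/\delta$ grows like $N^{1/3}/\ln N$. The transfer remains selective because the competing Franck–Condon factors are small as well.

To include decoherence, consider a Lindblad equation with jump operators $\sqrt\kappa\,a$, $\sqrt\kappa\,b$ and any qutrit operators $L_i$ obeying $\sum_iL_i^\dagger L_i\le\gamma$. This covers photon loss, relaxation and dephasing. Appendix C shows that $F=\langle u_2|\rho(T)|u_2\rangle^{1/2}$ obeys the worst-case bound

$$
1-F\le\epsilon^2+\gamma T+\tfrac13\kappa\lambda^2T^3 ,\tag{10}
$$

where $\epsilon$ is the closed-system error.

## IV. Preparing NOON states in nearly minimal time

The procedure is the same for even and odd $N$. One starts in the ground state, switches on the tones, and switches them off at time $T$. No level is retuned. The longitudinal modulation can stay on throughout, because it does not act on the initial or final state. In the laboratory frame the two NOON components acquire the usual known phase from free evolution.

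For example, $N=8$ has $m=2$, $d_{02}=\sqrt2/e\approx0.520$ and $d_{82}\approx0.290$. The settings are $\Delta=\lambda/\sqrt2$, $\chi=\Delta/16$, $\Omega_1\approx1.36J$ and $\Omega_2\approx3.45J$.

By Eqs. (7) and (9), any prescribed error $\epsilon_0$ is reached with

$$
T=C\,\frac{\sqrt N\ln N}{\epsilon_0\lambda},\qquad |\Omega_1|,|\Omega_2|\le C\,\frac{\epsilon_0\lambda}{N^{1/6}\ln N}.\tag{11}
$$

A standard estimate shows that using more steps cannot improve the scaling of $T$ with $N$ by more than the logarithm. Consider any ancilla and any Hamiltonian

$$
H_c(t)+\big[a^\dagger A(t)+b^\dagger B(t)+{\rm H.c.}\big].
$$

Here $H_c$ commutes with $\hat n$, and $A,B$ are ancilla operators with $A^\dagger A+B^\dagger B\le\lambda^2$. This class includes Eqs. (2) and (8), as well as rotating and counter-rotating transverse couplings with arbitrary ancilla control. The Cauchy–Schwarz inequality gives

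$$
\frac{d\langle\hat n\rangle}{dt}\le2\big(\|a\psi\|\|A\psi\|+\|b\psi\|\|B\psi\|\big)\le2\lambda\sqrt{\langle\hat n\rangle}.
$$

Starting from the vacuum, therefore,

$$
\langle\hat n\rangle_t\le\lambda^2t^2 .\tag{12}
$$

A state with NOON fidelity $F$ has $\langle\hat n\rangle\ge F^2N$. Hence every such protocol needs $T\ge F\sqrt N/\lambda$.

## V. Discussion and conclusion

The table compares operation counts for general $N$.

| Protocol | Ancilla | Operations |
|---|---|---|
| Su *et al.* [5] | three levels | $2N$ |
| Qi and Jing [7] | three levels | about $N$ |
| Austin *et al.* [9] | two qubits | $O(N^{1/4})$ |
| Kang *et al.* [10] | four levels, with Kerr resonators | 3 |
| Li *et al.* [11] | five levels | 3 |
| Eq. (2) | three levels | 1 |
| Eq. (8), time independent | four levels | 1 |

Our level count presumes that a modulated longitudinal coupling is available. Reference [11] instead spends two of its five levels on deriving such a force from transverse coupling.

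The result has other limits. We have not evaluated the constant in Eq. (9), and we do not know whether its logarithm is necessary. Ladder protocols avoid that logarithm, although they use $O(N)$ pulses much stronger than the qutrit–resonator coupling. Resonator crosstalk and the terms dropped between Eqs. (1) and (2) are not covered by Theorem 1. For given hardware, the requirement that $\nu\approx2\lambda\sqrt N$ stay well below the circuit frequencies limits $N$.

In conclusion, the single-step preparation found in Ref. [7] for two and three photons has a counterpart for every larger photon number. It starts from the ground state, uses weak constant drives, and runs within a logarithmic factor of the shortest time allowed by linear coupling.

## Appendix A: The Franck–Condon factors

We prove Lemma 1. Related bounds for Laguerre polynomials are given in Ref. [15], but the argument below does not use them.

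**Integral representation.** Since $|\tilde k\rangle=(a^\dagger-\sqrt m)^kD(\sqrt m)|0\rangle/\sqrt{k!}$,

$$
\sum_jd_{jk}\frac{z^j}{\sqrt{j!}}=\frac{e^{-m/2}}{\sqrt{k!}}(z-\sqrt m)^ke^{\sqrt mz}.
$$

For $j\ge1$, apply Cauchy's formula on the circle $z=\sqrt j\,e^{i\theta}$. With $y=|z-\sqrt m|^2=j+m-2\sqrt{jm}\cos\theta$, this gives

$$
d_{jk}=\frac{c_j}{\pi}\int_0^\pi A_k(y)\cos\Phi\,d\theta,\qquad c_j=\sqrt{\frac{j!\,e^j}{j^j}},\qquad A_k(y)=\sqrt{\frac{y^ke^{-y}}{k!}} .\tag{A1}
$$

The phase is $\Phi=k\arg(z-\sqrt m)+\sqrt{jm}\sin\theta-j\theta$. Using ${\rm Re}[z/(z-\sqrt m)]=(j-m+y)/2y$, we find

$$
\frac{d\Phi}{d\theta}=\frac{(j-m+y)(k-y)}{2y}.\tag{A2}
$$

The function $A_k$ is unimodal. Stirling's formula gives $c_j\le Cj^{1/4}$, $c_j/(2\pi j)^{1/4}\to1$, and

$$
A_k(y)\le C\min\{y^{-1/4},(k+1)^{-1/4}\},\qquad \int_0^\infty A_k\,dy=\frac{2^{k/2+1}\Gamma(k/2+1)}{\sqrt{k!}}\le C(k+1)^{1/4}.\tag{A3}
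$$

Also, $\cos\theta_1-\cos\theta_2\ge2(\theta_2-\theta_1)^2/\pi^2$ for $0\le\theta_1\le\theta_2\le\pi$. Thus an interval of length $L$ in $y$ corresponds to a set of angles of measure at most

$$
\tfrac\pi2L^{1/2}(jm)^{-1/4}.\tag{A4}
$$

**Part (i).** For $j=0$ we have $|d_{0k}|=A_k(m)\le Cm^{-1/4}$. For $j\ge1$, let $L(s)$ be the length of the interval $\{y:A_k(y)>s\}$. Equation (A4) and the Cauchy–Schwarz inequality give

$$
\int_0^\pi A_k\,d\theta\le C(jm)^{-1/4}\int_0^{\max A_k}L(s)^{1/2}ds\le C(jm)^{-1/4}\Big(\max A_k\int_0^\infty A_k\,dy\Big)^{1/2}.
$$

The last factor is bounded, by Eq. (A3). Multiplying by $c_j\le Cj^{1/4}$ proves (i).

**Part (ii).** We use van der Corput's estimate [16]. If $\Phi'$ is monotone and $|\Phi'|\ge\mu$ on an interval $I$, then

$$
\Big|\int_IBe^{i\Phi}d\theta\Big|\le\frac C\mu\Big(\sup_I|B|+\int_I|B'|\,d\theta\Big).\tag{A5}
$$

For $j\ge2m$ we have $y\ge(\sqrt j-\sqrt m)^2\ge j/12$. By Eq. (A3) and unimodality, $B=c_jA_k(y)$ then has supremum and total variation at most $C$ on $[0,\pi]$. Equation (A2) reads

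$$
2\Phi'=k(j-m)/y+k-j+m-y ,
$$

which decreases with $y$ and hence with $\theta$. It also gives $|\Phi'|\ge|k-y|/2$.

Fix $M>0$. The angles with $|y-k|\le M$ contribute at most $CM^{1/2}(jm)^{-1/4}$ to $d_{jk}$, by Eq. (A4). The remaining angles form at most two intervals and contribute at most $C/M$, by Eq. (A5). Taking $M=(jm)^{1/6}$ gives $|d_{jk}|\le C(jm)^{-1/6}\le Cm^{-1/3}$.

**Part (iii).** First, $|d_{0m}|=A_m(m)=1/c_m\ge cm^{-1/4}$.

Next take $j=N=4m+O(1)$ and $k=m$, and put $\theta=m^{-1/3}u$. At $\theta=0$ we have $\Phi=0$ and $m\le y\le m+O(1)$. Uniformly for $0\le u\le U$, as $m\to\infty$,

$$
y-m=2m\theta^2[1+o(1)]+O(1),\qquad c_NA_m(y)\to\sqrt2,\qquad \Phi\to-\tfrac43u^3 .
$$

The second statement uses $y-m=o(\sqrt m)$, and the third follows by integrating Eq. (A2). For $u\ge U$ we have $|\Phi'|\ge(y-m)/2\ge4m\theta^2/\pi^2$, so Eq. (A5) bounds the rest of the integral by $Cm^{-1/3}U^{-2}$. Letting $m\to\infty$ and then $U\to\infty$ yields

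$$
m^{1/3}d_{Nm}\to\frac{\sqrt2}{\pi}\int_0^\infty\cos\frac{4u^3}{3}\,du=\sqrt2\;4^{-1/3}{\rm Ai}(0).
$$

It remains to exclude $d_{Nm}=0$ at finite $N$. Evaluating $\langle N|a^\dagger a|\tilde k\rangle$ in two ways gives

$$
\sqrt{m(k+1)}\,d_{N,k+1}=(N-m-k)\,d_{Nk}-\sqrt{mk}\,d_{N,k-1},
$$

with $d_{N,-1}=0$ and $d_{N0}=A_N(m)>0$. Suppose that $k<m$ and $d_{Nk}\ge d_{N,k-1}\ge0$. Then the right side is at least $(N-3m)d_{Nk}\ge m\,d_{Nk}$, so $d_{N,k+1}\ge d_{Nk}$. By induction, $d_{Nm}>0$. Together with the limit, this proves (iii). ∎

## Appendix B: The effective Hamiltonian and its error

We prove Theorem 1, treating the qutrit first.

### 1. The resonant chain

Following Floquet theory [17], regard the phase $\vartheta$ as a coordinate on the circle, with normalized measure and Fourier basis $|\ell\rangle=e^{-i\ell\vartheta}$. On this extended space define

$$
K=K_0+V(\vartheta),\qquad K_0=H_0-i\nu\partial_\vartheta .
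$$

The eigenvectors and eigenvalues of $K_0$ are

$$
|j,r,g;\ell\rangle:\ \ \delta(j+r-\ell N),\qquad\quad |\tilde k,r,e;\ell\rangle,\ |r,\tilde k,f;\ell\rangle:\ \ \Delta(k+r-m)-\ell N\delta .\tag{B1}
$$

The pump couples $(g,\ell)$ to $(e,\ell)$ and $(f,\ell)$. The Stokes tone couples $(g,\ell+1)$ to the same two sectors. Let $P$ project onto the eigenvalues in $(-\delta/2,\delta/2)$, and put $Q=1-P$.

The vectors $v_0=u_0\otimes|0\rangle$, $v_1=u_1\otimes|0\rangle$ and $v_2=u_2\otimes|1\rangle$ lie in the kernel of $K_0$. The table lists the eigenvalues of all states to which $V$ connects them, with $j,k\ge0$.

| From | Tone | Eigenvalues reached | Inside $P$ |
|---|---|---|---|
| $v_0$ | pump | $\Delta(k-m)$ | $k=m$ |
| $v_0$ | Stokes | $\Delta(k-m)+N\delta$ | none |
| $v_1$ | pump | $\delta j$ | $j=0$ |
| $v_1$ | Stokes | $\delta(j-N)$ | $j=N$ |
| $v_2$ | Stokes | $\Delta(k-m)$ and $\Delta(N+k-m)$ | first family, $k=m$ |
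| $v_2$ | pump | $\Delta(k-m)-N\delta$ and $\Delta(N+k-m)-N\delta$ | none |

The second row uses $N\delta-\Delta m\ge5m\delta/2$. In the last row, $N\delta/\Delta$ is a half-integer, so all eigenvalues have modulus at least $\Delta/2$. With Eq. (5) we obtain exactly

$$
PVv_0=Jv_1,\qquad PVv_1=J(v_0+v_2),\qquad PVv_2=Jv_1 .\tag{B2}
$$

The range of $P$ also contains other states, such as $|j,N-j,g;1\rangle$. Leakage into them is included in the bound below.

### 2. Size of the remaining couplings

Set $\Lambda=|K_0|+\delta$. We claim that

$$
\xi\equiv\|\Lambda^{-1/2}V\Lambda^{-1/2}\|\le C\frac J\delta\ln N,\qquad
\eta\equiv\delta^{-1/2}\|\Lambda^{-1/2}VP\|\le C\frac J\delta\sqrt{\ln N}.\tag{B3}
$$

The operator $V$ is a sum of four couplings (two tones, two excited levels) and their adjoints. Each coupling is a direct sum of blocks, labeled by $\ell$ and by the photon number $r$ of the undisplaced mode. It therefore suffices to bound one block, uniformly in $\ell$ and $r$.

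A block has matrix elements $\Omega_id_{jk}$, between states with eigenvalues $\delta(j-j_0)$ and $\Delta(k-k_0)$. By Eq. (B1),

$$
k_0=m-r+\ell N\delta/\Delta,\qquad j_0=\ell N-r\ \ \text{(pump)},\qquad j_0=(\ell+1)N-r\ \ \text{(Stokes)}.
$$

On these states, $\delta^{1/2}\Lambda^{-1/2}$ is bounded by the diagonal weights

$$
x_j=(1+|j-j_0|)^{-1/2},\qquad w_k=(1+|k-k_0|)^{-1/2}.
$$

Put $W=m/5$, and call the indices with $|j-j_0|\le W$ and $|k-k_0|\le W$ the window. Let $M_i$ be the largest $|d_{jk}|$ in the window, or zero if it is empty.

For the pump, Lemma 1(i) gives $M_1\le Cm^{-1/4}$. For the Stokes tone, eliminating $\ell$ gives

$$
j_0=N+\frac\Delta\delta(k_0-m)+\Big(\frac\Delta\delta-1\Big)r .
$$

A nonempty window requires $k_0\ge-W$. Every $j$ in it therefore satisfies $j\ge4m-\tfrac32(m+W)-W=2m$, and Lemma 1(ii) gives $M_2\le Cm^{-1/3}$.

Inside the window, $\sum x_j^2$ and $\sum w_k^2$ are at most $C\ln N$, and we use the Hilbert–Schmidt norm. Outside it, one of the weights is at most $(1+W)^{-1/2}$, and we use the unitarity of the matrix $d$. Thus

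$$
\|x\,d\,w\|\le CM_i\ln N+Cm^{-1/2}.\tag{B4}
$$

On either side of a block, $P$ keeps at most one index and is bounded by twice the corresponding weight. Replacing one weight by $P$ therefore replaces one of the two logarithmic sums by $1$. Equation (B4) then holds with $\sqrt{\ln N}$ in place of $\ln N$.

By Eq. (7), both $|\Omega_i|M_i$ and $|\Omega_i|m^{-1/2}$ are at most $CJ$. This proves Eq. (B3).

### 3. Eliminating the off-resonant states

The next lemma is a quantitative form of Feshbach's projection method [18].

**Lemma 2.** Suppose $\xi\le1/12$. Let $v$ be a unit vector with $K_0v=0$ and $PVv=Ev$. Then, for $t\ge0$,

$$
\|e^{-iKt}v-e^{-iEt}v\|\le12\eta+6\eta^2\delta t .
$$

*Proof.* Since $\Lambda v=\delta v$, we have $|E|=|\langle v|V|v\rangle|\le\xi\delta$. On the range of $Q$, define

$$
R=Q\big[K_0\Lambda^{-1}+\Lambda^{-1/2}(V-E)\Lambda^{-1/2}\big]Q .
$$

There the first term has modulus at least $1/3$, and the second has norm at most $2\xi\le1/6$. Hence $\|R^{-1}\|\le6$. The vector

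$$
v'=-\Lambda^{-1/2}R^{-1}Q\Lambda^{-1/2}Vv
$$

obeys $\|\Lambda^{1/2}v'\|\le6\eta\sqrt\delta$ and $\|v'\|\le6\eta$. By construction, $K_0v'=-Q(V-E)v'-QVv$. Since $V$ is bounded, $v'$ lies in the domain of $K$, and

$$
(K-E)(v+v')=PVv',\qquad \|PVv'\|\le\|PV\Lambda^{-1/2}\|\,\|\Lambda^{1/2}v'\|\le6\eta^2\delta .
$$

Duhamel's formula bounds $\|(e^{-iKt}-e^{-iEt})(v+v')\|$ by $6\eta^2\delta t$. Removing $v'$ adds at most $2\|v'\|$. ∎

By Eq. (B2), $v_0$ is a combination of three such vectors, with $E=0,\pm\sqrt2J$. The moduli of the coefficients sum to less than $2$. At $T=\pi/(\sqrt2J)$, Lemma 2 and Eq. (B3) give

$$
\|e^{-iKT}v_0+v_2\|\le24\eta+12\eta^2\delta T\le C\frac J\delta\ln N\equiv\epsilon_1 .\tag{B5}
$$

If $\xi>1/12$, Eq. (B3) shows that $\epsilon_1\ge2$ for a large enough $C$. The bound $\|e^{-iKT}v_0+v_2\|\le\epsilon_1$ thus holds in all cases.

### 4. Return to the physical evolution

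Let $U(t,s)$ be the propagator of $H(t)$. The Floquet evolution satisfies

$$
(e^{-iKT}v_0)(\vartheta+\nu T)=U(T+\vartheta/\nu,\ \vartheta/\nu)\,u_0 .
$$

Equation (B5) is therefore a root-mean-square bound over starting times. Hence there is a $\tau\in[0,2\pi/\nu)$ for which $U(T+\tau,\tau)u_0$ is within $\epsilon_1$ of $u_2$, up to a phase. Now write

$$
U(T,0)=U(T,T+\tau)\,U(T+\tau,\tau)\,U(\tau,0).
$$

Both $u_0$ and $u_2$ are eigenvectors of $H_0$. By Duhamel's formula, each outer factor changes the corresponding vector, up to a phase, by at most

$$
\tau\sup_\vartheta\|V(\vartheta)\|\le\frac{2\pi}{N\delta}\sqrt2\,(|\Omega_1|+|\Omega_2|)\le C\frac J\delta .
$$

So $\epsilon\le C(J/\delta)\ln N$. Inserting $J=\pi/(\sqrt2T)$ and $\delta\ge2\Delta/3\ge4\lambda/(3\sqrt N)$ proves Eq. (9) for the qutrit.

For the four-level system, $H'$ is the compression of $K$, with $\chi=0$, to the sectors $(g,0)$, $(e,0)$, $(f,0)$ and $(g,1)\equiv h$. The second and last rows of the table in step 1 are absent, so the half-integer condition is not needed. Steps 2 and 3 apply unchanged, and Eq. (B5) is already the required bound. ∎

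## Appendix C: The effect of decoherence

Let $\Gamma=\kappa\hat n+\sum_iL_i^\dagger L_i$. Let $\phi(t)$ be the no-jump state, evolved from $u_0$ by $H-i\Gamma/2$. Then $\rho\ge|\phi\rangle\langle\phi|$ and $1-\|\phi(T)\|^2=\int_0^T\langle\phi|\Gamma|\phi\rangle dt$. By Eq. (12), the closed-system state obeys

$$
p\equiv\int_0^T\langle\psi|\Gamma|\psi\rangle\,dt\le\gamma T+\tfrac13\kappa\lambda^2T^3 .
$$

Define $Y=2-2\,{\rm Re}\langle\psi|\phi\rangle=\|\psi-\phi\|^2+1-\|\phi\|^2$. Its derivative is ${\rm Re}\langle\psi|\Gamma|\phi\rangle$. The Cauchy–Schwarz inequality gives

$$
Y(T)\le\sqrt p\,\sqrt{1-\|\phi(T)\|^2}\le\sqrt{p\,Y(T)},
$$

so $Y(T)\le p$.

Complete $\phi(T)$ to a unit vector by adding a component in an auxiliary orthogonal direction. This vector is at distance $\sqrt{Y(T)}$ from $\psi(T)$, and hence within $\epsilon+\sqrt p$ of $u_2$, up to a phase. It follows that

$$
F\ge|\langle u_2|\phi(T)\rangle|\ge1-\tfrac12(\epsilon+\sqrt p)^2\ge1-\epsilon^2-p ,
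$$

which proves Eq. (10). ∎
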